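\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\Dir{{\rm Dir}}
\def\vol{{\rm vol}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title{Kakeya sets over $\F_3$, Euclidean lattices and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\F_3^n$ contains a Kakeya set with $O(n^{5/4}12^{n/4})$ elements. This lowers the exponential rate $3/2^{2/3}=1.8898\ldots$, obtained by Kopparty, Lev, Saraf and Sudan in 2011, to $12^{1/4}=1.8612\ldots$ The sets come from characteristic zero: they are built by reducing modulo $3$ the points of a random lattice which lie in three Euclidean balls. We then express the optimal rate as an infimum of entropies of finite configurations of lines and show that this infimum is never attained. Thus no construction based on the powers of a fixed configuration is optimal.
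\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose in this paper is to decide whether the smallest Kakeya sets over the field with three elements are governed, in high dimension, by a product construction. Recall that a subset of $\F_q^n$ is a {\em Kakeya set} when it contains a line in every direction. For fixed $n$ and large $q$ the least size of such a set is well understood. Dvir \cite{Dvir} proved that it is of order $q^n$. The method of multiplicities of \cite{DKSS} gives the lower bound $(q/(2-1/q))^n$, and the sharp asymptotic density $2^{1-n}$ was established by Bukh and Chao \cite{BC}.

The opposite regime, in which $q$ is fixed and $n\to\infty$, is unresolved already for $q=3$. Let $k_n$ be the least size of a Kakeya set in $\F_3^n$ and let
$$
\kappa=\lim_{n\to\infty}k_n^{1/n}.
$$
The method of multiplicities gives $\kappa\geq 9/5$. Since a line over $\F_3$ is an arithmetic progression of length three, one does better with the sum-difference inequality of Katz and Tao \cite{KT}, recently improved by Farnamfar \cite{Far} (\cf \S\ref{lower}). The best upper bound known to us is $\kappa\leq 3/2^{2/3}$, due to Kopparty, Lev, Saraf and Sudan \cite{KLSS}. It is obtained from a configuration of lines in dimension one, by taking a large cartesian power, keeping its typical points, and applying random linear automorphisms to recover the missing directions.

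Our first main result (Theorem \ref{main}) is that this bound is not the true rate. For every $n\geq 1$ one has
\begin{equation}\label{intro1}
k_n\leq 364\,n^{5/4}\,12^{n/4}.
\end{equation}
The resulting situation is the following.

\bigskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Multiplicities \cite{DKSS} & $\kappa\geq 9/5$ & $1.8$\\ \hline
Katz--Tao \cite{KT} & $\kappa\geq 3^{6/11}$ & $1.8207\ldots$\\ \hline
Farnamfar \cite{Far} & $\kappa\geq 3^{1/1.82635}$ & $1.8249\ldots$\\ \hline
Theorem \ref{main} & $\kappa\leq 12^{1/4}$ & $1.8612\ldots$\\ \hline
Kopparty--Lev--Saraf--Sudan \cite{KLSS} & $\kappa\leq 3/2^{2/3}$ & $1.8898\ldots$\\ \hline
\end{tabular}
\end{center}
\bigskip

To prove \eqref{intro1} we identify $\F_3^n$ with $\Lambda/3\Lambda$, where $\Lambda\subset\R^n$ is a lattice of covolume one. Every solution of $a+b+c=0$ in $\Lambda$ reduces to a line with direction $a-b$. Three balls of volume $\beta$ whose centers add up to zero contain, on average, about $\beta$ lattice points each and about $(\sqrt3/2)^n\beta^2$ such solutions. The latter number reaches $3^n$ when $\beta$ is about $12^{n/4}$. The point to be proved is that at this threshold the directions occupy a positive proportion of the classes modulo $3\Lambda$.

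The closest earlier work is that of Shin \cite{Shin}, who used a Gaussian vector with correlation $-1/2$ to show that the sum-difference exponent of the {\em integers} is at least $\log 12/\log 4$. Gaussian examples for that problem also appear in \cite{Tao}. Our three balls are the geometric form of Shin's Gaussian, and the constant $\sqrt3/2$ is the one which governs his example. His exponent does not carry over to $\F_3$ by reduction: in the lattice picture it corresponds to $(2\sqrt3)^n$ distinct differences, while only $3^n$ classes are available.

In the second part of the paper we turn to entropy. We show in \S\ref{entropy} that
\begin{equation}\label{intro2}
\log\kappa=\inf_{n\geq 1}\ \inf_{f:\F_3^n\to\F_3^n}\ \frac{1}{3n}\sum_{t\in\F_3}H\big(f(W)+tW\big),
\end{equation}
where $W$ is uniform on $\F_3^n$. Each $f$ is a configuration of lines, one in each direction, and the corresponding term is the logarithm of the rate which its powers produce. The bound of \cite{KLSS} is the term $n=1$, $f(w)=w^2$. Our second main result (Theorem \ref{never}) states that the infimum in \eqref{intro2} is not attained. This answers the question raised at the outset in the negative.

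We do not determine the value of $\kappa$, and we do not improve the known lower bound. Throughout the paper, logarithms are natural and $|S|$ is the cardinality of a finite set $S$.

\section{Sets of directions and the growth rate}

This section collects the elementary properties of $\kappa$ and the standard device which completes a partial Kakeya set.

\subsection{Lines over $\F_3$}\label{lower}

Let $V$ be a finite dimensional vector space over $\F_3$. For a non-empty subset $S\subset V$ we set
$$
\Dir(S)=\{w\in V\mid \exists\, x\in V,\ \{x,x+w,x+2w\}\subset S\}.
$$
Thus $0\in\Dir(S)$, and $S$ is a Kakeya set if and only if $\Dir(S)=V$. If $a+b+c=0$ in $V$, then
\begin{equation}\label{cyclic}
a-b=b-c=c-a,
\end{equation}
and $(b,a,c)=(b,b+w,b+2w)$ with $w=a-b$. Hence
\begin{equation}\label{dir}
\Dir(S)=\{a-b\mid a,b,c\in S,\ a+b+c=0\}.
\end{equation}
A product of Kakeya sets is a Kakeya set, so that $k_{m+n}\leq k_mk_n$. By Fekete's lemma the limit $\kappa$ exists and
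\begin{equation}\label{fekete}
k_n\geq\kappa^n\qquad\forall n\geq 0.
\end{equation}

The theorem of Katz and Tao \cite{KT} asserts that if $G$ is a set of pairs $(a,b)$ in an abelian group on which each of $a$, $b$, $a+b$ takes at most $N$ values, then $a-b$ takes at most $N^{11/6}$ values on $G$. By \eqref{dir} this gives $3^n\leq k_n^{11/6}$. The exponent $1.826348\ldots$ of \cite{Far}, valid in groups without $2$-torsion, gives the third line of the table in the same way. These lower bounds are not used in our proofs.

\begin{example}\label{digit}{\rm
For $w\in\F_3^n$ let $x=(w_1^2,\ldots,w_n^2)$. Then $x\in\{0,1\}^n$, while $x+w$ and $x+2w$ belong to $\{0,2\}^n$. This is the ``missing digit" construction (\cf \cite{KLSS}) and it shows that $k_n\leq 2^{n+1}$.
}\end{example}

\subsection{Random rotations}

The following lemma is the random rotation argument of \cite{EOT} and \cite{KLSS}.

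\begin{lem}\label{rotate}
Let $n\geq1$, $\delta>0$, and let $S\subset\F_3^n$ be non-empty with $|\Dir(S)|\geq\delta\,3^n$. Then
$$
k_n\leq\Big(\frac{2n\log 3}{\delta}+1\Big)|S|.
$$
\end{lem}

\proof If $\delta 3^n<2$ the right hand side exceeds $3^n$ and there is nothing to prove. Otherwise, let $g$ be uniform in $\GL_n(\F_3)$. A given $w\neq 0$ belongs to $\Dir(gS)=g\,\Dir(S)$ with probability at least $(\delta3^n-1)/(3^n-1)\geq\delta/2$. Take $r=\lceil 2\delta^{-1}n\log 3\rceil$ independent elements $g_1,\ldots,g_r$. The probability that $\bigcup g_iS$ misses some direction is at most $(3^n-1)e^{-r\delta/2}<1$.
\endproof

We define the exponent $\gamma$ by $\kappa=3^\gamma$. It controls arbitrary sets of directions.

\begin{lem}\label{sparse}
Let $S$ be a non-empty subset of a finite dimensional $\F_3$-vector space $V$ and let $D=\Dir(S)$. Then
$$
|D|^\gamma\leq 3\,(4\log|D|+1)\,|S|.
$$
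\end{lem}

\proof Let $m$ be the integer with $3^m\leq|D|<3^{m+1}$. Since $\gamma\leq1$ we may assume $m\geq 1$. For a uniformly chosen linear map $\pi:V\to\F_3^m$, the expected number of pairs $(w,w')\in D^2$ with $\pi(w)=\pi(w')$ is at most $|D|+3^{-m}|D|^2\leq 2\cdot3^{-m}|D|^2$. Fix $\pi$ for which this bound holds. The Cauchy--Schwarz inequality gives $|\pi(D)|\geq 3^m/2$, and one has $\pi(D)\subset\Dir(\pi(S))$. By \eqref{fekete} and Lemma \ref{rotate},
$$
|D|^\gamma\leq\kappa^{m+1}\leq 3k_m\leq 3\,(4m\log 3+1)\,|S|,
$$
and $m\log 3\leq\log|D|$.
\endproof

\section{Reduction modulo $3$ of a Euclidean lattice}\label{lattice}

In this section we prove \eqref{intro1}. We first estimate the volume of the space of real solutions of $a+b+c=0$ in a ball. We then show that for a suitable lattice this space covers a fixed proportion of the torus which records $a-b$ modulo $3$. Until the proof of Theorem \ref{main} we assume $n\geq 3$.

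\subsection{Triangles in a ball}

Let $B\subset\R^n$ be a closed Euclidean ball centered at $0$, of volume $\beta$, and let
$$
R=\{(x,y)\in\R^n\times\R^n\mid x\in B,\ y\in B,\ x+y\in B\}.
$$
We fix the radius of $B$ by the condition
\begin{equation}\label{normal}
\vol(R)=3^n.
\end{equation}

\begin{lem}\label{volume}
One has $\beta\leq\sqrt3\;n^{1/4}\,12^{n/4}$.
\end{lem}

\proof If the angle between $x,y\in B$ is at least $2\pi/3$, then
$$
\|x+y\|^2\leq\|x\|^2+\|y\|^2-\|x\|\,\|y\|\leq\max(\|x\|^2,\|y\|^2),
$$
so that $(x,y)\in R$. Thus $\vol(R)/\beta^2$ is at least the normalized area of a cap of angular radius $\pi/3$ on the unit sphere. The area of this cap is at least that of its base, an $(n-1)$-dimensional ball of radius $\sqrt3/2$. Let $\omega_n$ be the volume of the unit ball of $\R^n$. One has
$$
\frac{\omega_n}{\omega_{n-1}}=\int_{-1}^1(1-t^2)^{(n-1)/2}dt\leq\int_\R e^{-(n-1)t^2/2}dt=\sqrt{\frac{2\pi}{n-1}}.
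$$
Since $n\geq 3$, it follows that
$$
\frac{\vol(R)}{\beta^2}\geq\frac{\omega_{n-1}}{n\,\omega_n}\Big(\frac{\sqrt3}{2}\Big)^{n-1}\geq\frac{1}{3\sqrt n}\Big(\frac{\sqrt3}{2}\Big)^{n}.
$$
With \eqref{normal} this gives $\beta^2\leq 3\sqrt n\,(2\sqrt3)^n$.
\endproof

\subsection{The choice of the lattice}

We use the following mean value theorem of Siegel and Rogers (\cf \cite{Siegel}, \cite{Rogers}).

\begin{thm}\label{siegel}
Let $\Lambda$ be distributed according to the $\SL_n(\R)$-invariant probability measure on the lattices of covolume one in $\R^n$. For $1\leq k<n$ and any non-negative Borel function $F$ on $(\R^n)^k$ one has
$$
\E\sum F(v_1,\ldots,v_k)=\int_{(\R^n)^k}F,
$$
where the sum runs over the linearly independent $k$-tuples of vectors of $\Lambda$.
\end{thm}

To a lattice $\Lambda$ of covolume one we associate
$$
\Gamma=\{(a,b)\in\Lambda^2\mid a-b\in3\Lambda\}=\{(u+2v,\,u-v)\mid u,v\in\Lambda\}.
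$$
The map $(a,b)\mapsto a-b$ induces an isomorphism
\begin{equation}\label{iso}
\Lambda^2/\Gamma\stackrel{\sim}{\longrightarrow}\Lambda/3\Lambda\simeq\F_3^n.
\end{equation}
In particular the torus $\R^{2n}/\Gamma$ has volume $3^n$.

\begin{prop}\label{cover}
Assume that $24\beta\leq 2^n$. Then there exists a lattice $\Lambda$ of covolume one such that the image of $R$ in $\R^{2n}/\Gamma$ has at least one third of the total volume.
\end{prop}

\proof For $z\in\R^{2n}$ let $g(z)=\vol(R\cap(R+z))$. We estimate the expectation of
$$
\Sigma(\Lambda)=\sum_{z\in\Gamma}g(z)=\sum_{u,v\in\Lambda}g(u+2v,\,u-v)
$$
by separating the terms according to the rank of the pair $(u,v)$.\vspace{.05in}

$\bullet$~The term of rank $0$ is $g(0)=3^n$.\vspace{.05in}

$\bullet$~The map $(u,v)\mapsto(u+2v,u-v)$ multiplies volumes by $3^n$. By Theorem \ref{siegel} with $k=2$, the terms of rank $2$ contribute in expectation
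$$
3^{-n}\int_{\R^{2n}}g=3^{-n}\,\vol(R)^2=3^n.
$$

$\bullet$~A pair of rank $1$ is of the form $(pw,qw)$, with $p,q$ coprime integers and $w\in\Lambda\setminus\{0\}$, and $(p,q,w)$ is unique up to a simultaneous change of sign. Put $i=p+2q$, $j=p-q$ and $M=\max(|i|,|j|,|i+j|)$. By Theorem \ref{siegel} with $k=1$, the terms belonging to a fixed class $\pm(p,q)$ contribute in expectation
$$
\int_{\R^n}g(iw,jw)\,dw=\int_R\vol\{w\in\R^n\mid(x-iw,\,y-jw)\in R\}\,dx\,dy.
$$
The condition on $w$ means that $iw\in x-B$, $jw\in y-B$ and $(i+j)w\in x+y-B$. One of these three conditions confines $w$ to a ball of volume $\beta M^{-n}$. The contribution is therefore at most $3^n\beta M^{-n}$.\vspace{.05in}

Now $i\equiv j$ modulo $3$, and none of the six pairs $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ with $M=1$ satisfies this congruence. Hence $M\geq 2$. Up to sign there are $3M$ pairs of integers $(i,j)$ with a given value of $M$, and $(i,j)$ determines $(p,q)$. The total contribution of rank $1$ is thus at most
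$$
3^n\beta\sum_{M\geq2}3M^{1-n}\leq 3^n\cdot 3\beta\,2^{3-n}\sum_{M\geq 2}M^{-2}\leq 3^n\cdot\frac{24\beta}{2^n}\leq 3^n.
$$

We can therefore fix $\Lambda$ with $\Sigma(\Lambda)\leq3\cdot3^n$. Let $\nu$ be the function on $\R^{2n}/\Gamma$ which counts the preimages of a point in $R$. By unfolding one gets $\int\nu=\vol(R)=3^n$ and $\int\nu^2=\Sigma(\Lambda)$. The Cauchy--Schwarz inequality then gives
$$
\vol\{\nu>0\}\geq\frac{(\int\nu)^2}{\int\nu^2}\geq\frac{3^n}{3},
$$
as required.
\endproof

\subsection{The Kakeya set}

It remains to pass from the torus to its finite subgroup \eqref{iso}. This is done by averaging over the centers of the three balls.

\begin{thm}\label{main}
For every $n\geq1$ there is a Kakeya set in $\F_3^n$ with at most $364\,n^{5/4}\,12^{n/4}$ elements. In particular $\kappa\leq12^{1/4}$.
\end{thm}

\proof The statement is trivial for $n\leq2$. If $n\geq 3$ and $24\beta>2^n$, Example \ref{digit} gives $k_n\leq 48\beta$, and the result follows from Lemma \ref{volume}. We may thus take $\Lambda$ as in Proposition \ref{cover}.

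For $(\xi,\eta)\in\R^{2n}$, let $S\subset\Lambda/3\Lambda$ be the image of
$$
\{a\in\Lambda\mid\xi+a\in B\}\cup\{b\in\Lambda\mid\eta+b\in B\}\cup\{c\in\Lambda\mid-\xi-\eta+c\in B\},
$$
and let $D\subset\Lambda/3\Lambda$ be the image of
$$
\{a-b\mid(a,b)\in\Lambda^2,\ (\xi+a,\eta+b)\in R\}.
$$
If $(\xi+a,\eta+b)\in R$ and $c=-a-b$, then $-\xi-\eta+c\in-B=B$. It follows from \eqref{dir} that $D\subset\Dir(S)$ whenever $D$ is non-empty.

Choose $(\xi,\eta)$ uniformly in a fundamental domain of $\Gamma$. Each of $\xi$, $\eta$ and $\xi+\eta$ is then uniform modulo $\Lambda$, so that $\E|S|\leq3\beta$. By \eqref{iso}, the class of $a\in\Lambda$ belongs to $D$ if and only if $(\xi+a,\eta)\in R+\Gamma$. This event has probability at least $1/3$, whence $\E|D|\geq3^n/3$. Consequently some $(\xi,\eta)$ satisfies
$$
\frac{|D|}{3^n}-\frac{|S|}{18\beta}\geq\frac13-\frac16=\frac16 .
$$
For this choice $|D|\geq3^n/6$, and since $|D|\leq 3^n$ one also has $|S|\leq15\beta$. Lemmas \ref{rotate} and \ref{volume} now give
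$$
k_n\leq(12\,n\log3+1)\cdot15\beta\leq210\sqrt3\;n^{5/4}\,12^{n/4},
$$
and $210\sqrt3<364$.
\endproof

\begin{rem}\label{young}{\rm
Replacing the balls by other sets does not improve the exponential rate in Lemma \ref{volume}. Indeed, by the sharp Young inequality (\cf \cite{Beckner}, \cite{BL}), for measurable sets $B_1,B_2,B_3\subset\R^n$ of volumes $\beta_1,\beta_2,\beta_3$ one has
$$
\vol\{(x,y)\in B_1\times B_2\mid -x-y\in B_3\}\leq\Big(\frac{\sqrt3}{2}\Big)^n(\beta_1\beta_2\beta_3)^{2/3}.
$$
The left hand side can reach $3^n$ only if $\max\beta_i\geq12^{n/4}$. This is a limitation of the method and gives no lower bound for $\kappa$.
}\end{rem}

\section{Entropy and product constructions}\label{entropy}

The lattice of \S\ref{lattice} is chosen anew in each dimension. One may ask whether some fixed configuration of lines, more elaborate than the one used in \cite{KLSS}, yields the exact rate $\kappa$ through its powers. We show here that none does. All random variables in this section take finitely many values, $H$ is the Shannon entropy, and $X^N$ is a sequence of $N$ independent copies of $X$.

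\subsection{A variational formula for $\kappa$}

\begin{defn}\label{rline}
A random line is a triple $(A,B,C)$ of random elements of a finite dimensional $\F_3$-vector space such that $A+B+C=0$. Its direction is $W=A-B$ and its mean entropy is
$$
h=\tfrac13\big(H(A)+H(B)+H(C)\big).
$$
\end{defn}

The passage between sets and entropies in the next statement is the usual one for sum-difference problems (\cf \cite{GR}).

\begin{prop}\label{first}
Every random line satisfies $h\geq\gamma\,H(W)$.
\end{prop}

\proof Take three independent copies of the line and form the triple
$$
(A_1,B_2,C_3),\qquad(B_1,C_2,A_3),\qquad(C_1,A_2,B_3).
$$
This is a random line whose three points have entropy $3h$. By \eqref{cyclic} its direction is $(W_1,W_2,W_3)$. We may therefore assume that $H(A)=H(B)=H(C)=h$.

Let $V$ be the ambient space and $\epsilon>0$. By the law of large numbers there are sets $S_N\subset V^N$, with $|S_N|\leq3e^{N(h+\epsilon)}$, which contain $A^N$, $B^N$ and $C^N$ with probability tending to $1$. Then $\Dir(S_N)$ contains $W^N$ with probability tending to $1$, so that $|\Dir(S_N)|\geq e^{N(H(W)-\epsilon)}$ for large $N$. Lemma \ref{sparse} gives
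$$
e^{\gamma N(H(W)-\epsilon)}\leq 9\,(4N\log|V|+1)\,e^{N(h+\epsilon)}.
$$
One concludes by letting $N\to\infty$ and then $\epsilon\to0$.
\endproof

A map $f:\F_3^n\to\F_3^n$ selects one line in each direction. With $W$ uniform on $\F_3^n$, it defines the random line
\begin{equation}\label{linef}
A=f(W)+W,\qquad B=f(W),\qquad C=f(W)+2W,
\end{equation}
whose mean entropy we denote by $h(f)$.

\begin{cor}\label{formula}
One has $\log\kappa=\inf h(f)/n$, the infimum being taken over all $n\geq1$ and all maps $f:\F_3^n\to\F_3^n$.
\end{cor}

\proof Proposition \ref{first} gives $h(f)\geq\gamma\, n\log3=n\log\kappa$. Conversely, if the lines selected by $f$ lie in a Kakeya set of least size, then $h(f)\leq\log k_n$.
\endproof

\begin{example}\label{square}{\rm
Let $n=1$ and $f(w)=w^2$. For each $t\in\F_3$ the variable $W^2+tW$ takes two values, with probabilities $1/3$ and $2/3$. Thus $h(f)=\log3-\frac23\log2$ and one recovers the bound $\kappa\leq3/2^{2/3}$ of \cite{KLSS}. In particular
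\begin{equation}\label{twothirds}
\gamma<\tfrac23 .
\end{equation}
}\end{example}

\subsection{Lines which are not determined by their direction}

Proposition \ref{first} can be strengthened when several lines share a direction. Over the integers, the equivalence of the sum-difference inequality with such a homogeneous form is due to Pohoata and Zakharov \cite{PZ}. We need the analogous statement over $\F_3$.

\begin{prop}\label{second}
Every random line satisfies
\begin{equation}\label{homog}
h\geq(2\gamma-1)\,H(W)+(1-\gamma)\,H(A,B).
\end{equation}
\end{prop}

\proof Let $L=H(A,B)-H(W)$. By \eqref{cyclic}, the direction and any one of the three points determine the other two. Hence
$$
L=H(A|W)=H(B|W)=H(C|W)\leq\min\big(H(A),H(B),H(C)\big).
$$
Let $m=\lceil NL/\log3\rceil$, let $\varphi:V^N\to\F_3^m$ be a uniformly chosen linear map independent of the lines, and set
$$
Z=\big(\varphi,\ \varphi(A^N),\ \varphi(B^N)\big).
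$$
Note that $Z$ also determines $\varphi(C^N)$. By Lemma \ref{hash} of the Appendix, applied with a constant $T$, one has $H(A^N|Z)\leq N(H(A)-L)+o(N)$, and similarly for $B$ and $C$. The same lemma with $T=W$ gives $H(A^N|W^N,Z)=o(N)$. It follows that
\begin{align*}
H(W^N|Z)&=H(A^N,B^N|Z)-H(A^N|W^N,Z)\\
&\geq NH(A,B)-2m\log3-o(N)=N(H(W)-L)-o(N).
\end{align*}
We apply Proposition \ref{first} to the random line $(A^N,B^N,C^N)$ conditioned on each value of $Z$, and average over $Z$. After dividing by $N$ and passing to the limit we get $h-L\geq\gamma\,(H(W)-L)$, which is \eqref{homog}.
\endproof

\subsection{No finite configuration is optimal}

We can now improve any given configuration by adding to it a single line of very small probability.

\begin{thm}\label{never}
For every $n\geq1$ and every map $f:\F_3^n\to\F_3^n$ one has $$h(f)>n\log\kappa.$$
\end{thm}

\proof For a probability measure $\mu$ on the triples of sum zero in $\F_3^n$, set
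$$
\Phi(\mu)=h-(2\gamma-1)H(W)-(1-\gamma)H(A,B).
$$
By Proposition \ref{second}, $\Phi\geq0$. Let $\mu$ be the law of \eqref{linef}. Then $H(A,B)=H(W)=n\log3$, so that $\Phi(\mu)=h(f)-n\log\kappa$. Assume that $\Phi(\mu)=0$, and let $\cA,\cB,\cC$ be the supports of $A,B,C$.

We claim that if $\tau=(a,b,c)$ has sum zero and at least two of the conditions $a\in\cA$, $b\in\cB$, $c\in\cC$ hold, then $\tau$ is in the support of $\mu$. Suppose that it is not, and consider $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\,\delta_\tau$ as $\epsilon\to0$. The entropy of a function of the triple changes by $O(\epsilon)$ if its value at $\tau$ already has positive probability under $\mu$, and by $\epsilon\log(1/\epsilon)+O(\epsilon)$ otherwise. The first case applies to $W$ and to at least two of $A,B,C$. The second case applies to $(A,B)$. Therefore
$$
\Phi(\mu_\epsilon)\leq\Big(\frac13-(1-\gamma)\Big)\,\epsilon\log\frac1\epsilon+O(\epsilon).
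$$
By \eqref{twothirds} this is negative for small $\epsilon$, which is impossible. The claim follows.

The support of $\mu$, which has $3^n$ elements, thus projects bijectively onto each of $\cA\times\cB$, $\cA\times\cC$ and $\cB\times\cC$. Hence $|\cA|=|\cB|=|\cC|=3^{n/2}>1$. For $b\in\cB$ one has $\cA+b\subset-\cC$, and equality holds since the two sets have the same size. Choose $a\in\cA$ and distinct $b,b'\in\cB$. Since $\cA+b'=\cA+b$, the element $a'=a+b'-b$ belongs to $\cA$. The pairs $(a,b)$ and $(a',b')$ then give two distinct triples in the support of $\mu$ with the same direction. This contradicts \eqref{linef}.
\endproof

Theorem \ref{never} concerns each configuration separately, and it leaves room for the limiting rate of \S\ref{lattice} to be the true one. Whether $\kappa=12^{1/4}$ remains open.

\section{Appendix: Random linear maps and conditional entropy}

We include the proof of the standard hashing estimate, in the spirit of Slepian and Wolf \cite{SW}, which was used in Proposition \ref{second}.

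\begin{lem}\label{hash}
Let $(A,T)$ be a pair of random variables, with $A$ in a finite dimensional $\F_3$-vector space $V$, and let $0\leq L\leq H(A|T)$. Let $m=\lceil NL/\log3\rceil$ and let $\varphi:V^N\to\F_3^m$ be a uniformly chosen linear map, independent of $(A^N,T^N)$. Then
$$
H\big(A^N\,\big|\,T^N,\varphi,\varphi(A^N)\big)\leq N\big(H(A|T)-L\big)+o(N).
$$
\end{lem}

\proof Fix $\epsilon>0$. For a value $t$ of $T^N$ let
$$
S(t)=\big\{a\in V^N\ \big|\ \P(A^N=a\mid T^N=t)\geq e^{-N(H(A|T)+\epsilon)}\big\}.
$$
Then $|S(t)|\leq e^{N(H(A|T)+\epsilon)}$, and by the law of large numbers the probability $p_N$ that $A^N\notin S(T^N)$ tends to $0$. Let $\rho$ be the number of elements $a\neq A^N$ of $S(T^N)$ with $\varphi(a)=\varphi(A^N)$. Two distinct vectors have the same image with probability $3^{-m}\leq e^{-NL}$, so that $\E\rho\leq e^{N(H(A|T)-L+\epsilon)}$.

When $A^N\in S(T^N)$, the data $T^N,\varphi,\varphi(A^N)$ leave $1+\rho$ candidates for $A^N$ in $S(T^N)$. After revealing whether this event occurs, one bounds the conditional entropy by
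$$
\log2+p_N\,N\log|V|+\E\log(1+\rho).
$$
By Jensen's inequality the last term is at most $\log2+N(H(A|T)-L+\epsilon)$. Since $\epsilon$ is arbitrary, the lemma follows.
\endproof

\end{document}
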